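# The exact order types of Skolem's functions below exponential towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skolem's functions are generated from $1$ and $x$ by addition, multiplication and exponentiation. They are well ordered by eventual domination. We compute the exact order type of the initial segment below every finite tower of twos topped by $x^m$ or $x^{x^m}$, and below $2^{n^x}$ for every $n\ge2$. Beyond $2^{2^x}$, only bounds were known for these segments. In particular, the segment below a tower of $n$ twos topped by $x$ has as its order type a tower of $n+1$ omegas.

## 1. Introduction

Let $S$ be the smallest set of functions on the positive reals that contains $1$ and $x$ and is closed under $f+g$, $fg$ and $f^g$. Order $S$ by eventual domination. Ehrenfeucht [E] proved that this is a well-order. Write $\operatorname{otp}$ for order type, and put
$$\|f\|=\operatorname{otp}\{g\in S:g<f\}.$$
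Define towers by
$$E_0(u)=u,\quad E_{n+1}(u)=2^{E_n(u)},\qquad \omega_0(\alpha)=\alpha,\quad \omega_{n+1}(\alpha)=\omega^{\omega_n(\alpha)},\quad \omega_n=\omega_n(1).$$

The study of these order types goes back to Skolem [S]. He found a subset of $S$ of type $\varepsilon_0$ and conjectured that $\operatorname{otp}S=\varepsilon_0$.

### Previous results

* The functions below $2^x$ are polynomials, so $\|2^x\|=\omega_2$. Van den Dries and Levitz [DL] proved $\|2^{2^x}\|=\omega_3$.
* Dahn [D] proved $\|2^{x^m}\|=\omega_2(2m-1)$ and $\|x^{x^m}\|=\omega_2(2m)$.
* Berarducci and Mamino [BM], improving on Levitz [L], proved $\|2^{n^x}\|\le\omega_{n+1}$ and $\|2^{x^x}\|\le\varepsilon_0$.
* In a recent preprint, Weiermann [W] proves Skolem's conjecture by showing $\|E_n(x^m)\|<\omega_{2+n(n+3)/2}$. For $n=3$ he obtains the better bound $\omega_{10}$. He also reports $\|2^{x^x}\|\le\omega_4$ and $\|E_3(x)\|\le\omega_5$.

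To my knowledge, the exact value was not known for any tower above $2^{2^x}$.

### New results

**Theorem.**

* **(A)** $\|E_n(x)\|=\omega_{n+1}$ for all $n\ge1$.
* **(B)** $\|E_n(x^m)\|=\omega_{n+1}(2m)$ for all $n,m\ge2$.
* **(C)** $\|E_n(x^{x^m})\|=\omega_{n+2}(2m+1)$ for all $n,m\ge1$.
* **(D)** $\|2^{n^x}\|=\omega_2\big(\omega^2\cdot(n-2)+\omega\big)$ for all $n\ge2$.

All cases are new except $n\le2$ in (A) and $n=2$ in (D). For example:

| $f$ | earlier upper bound for $\Vert f\Vert$ | exact value |
|---|---|---|
| $2^{3^x}$ | $\omega_4$ | $\omega^{\omega^{\omega^2+\omega}}$ |
| $2^{x^x}$ | $\omega_4$ | $\omega^{\omega^{\omega^3}}$ |
| $2^{2^{2^x}}$ | $\omega_5$ | $\omega_4$ |
| $E_n(x^m)$, $n\ge4$, $m\ge2$ | $\omega_{2+n(n+3)/2}$ | $\omega_{n+1}(2m)$, which is below $\omega_{n+2}$ |

The towers $E_n(x)$ are cofinal in $S$, so (A) also gives a new proof that $\operatorname{otp}S=\varepsilon_0$. We use none of the bounds from [DL], [D], [BM] or [W].

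### Method

We use the integer part studied in Kovalyov's work on open induction [Ko]. There, arithmetic with the power function is realised as a discretely ordered integer part of an exponential field, and Bernoulli's inequality links the integer powers to analysis in the field.

Here, discreteness and Bernoulli's inequality show that the three operations preserve a refinement of the order on $S$, one that records the size of the difference of two functions. Kruskal's theorem, which Ehrenfeucht applied to the order itself, then applies to this refinement. It produces a single well-ordered set $P$ containing every scale at which $S$ can branch infinitely (Section 3). Estimating $\log P$ then costs exactly one ordinal exponential for each level of the tower (Sections 4 and 5).

Lemma 2.1 is known; see [BM, §9] and [W, §§6–7]. Comparing Skolem functions at a variable precision goes back to [DL] and [BM]. Estimates that are uniform in position and precision are also central to [W].

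## 2. Preliminaries

### 2.1 Series

We work in the field $\mathbb T$ of logarithmic-exponential series, and use the following standard facts [DMM1, DMM2].

* $\mathbb T$ is an elementary extension of the real exponential field, with an element $x>\mathbb R$. Hence evaluating terms at $x$ identifies $S$ with an ordered subset of $\mathbb T$.
* Elements of $\mathbb T$ are Hahn series with real coefficients over an ordered group of monomials, which contains $x$ and $\log x$. A series is *purely infinite* if all its monomials exceed $1$. Each element is uniquely the sum of a purely infinite element, a real number and an infinitesimal.
* If $p$ is purely infinite, then $\exp p$ is a monomial. For infinitesimal $\epsilon$, the elements $\exp\epsilon$, $\log(1+\epsilon)$ and $(1+\epsilon)^{-1}$ are given by their power series.

Write $u\preceq v$ if $|u|\le N|v|$ for some $N\in\mathbb N$. The relations $\prec$ and $\asymp$ have the corresponding meanings, and $u\sim v$ means $u-v\prec v$. For $c>0$, put $O(c)=\{u:u\preceq c\}$ and $o(c)=\{u:u\prec c\}$.

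The letters $C,D,H$ always denote convex additive subgroups of $\mathbb T$. We write $X/C$ for the image of $X$ in the ordered group $\mathbb T/C$. For a set $X$ of positive elements, $X/{\asymp}$ is its ordered set of archimedean classes. It is isomorphic to $(\log X)/O(1)$.

Let $I$ be the ring of series $p+k$ with $p$ purely infinite and $k\in\mathbb Z$. This is the integer part studied in [Ko, §5]. It is discretely ordered.

**Lemma 2.1.** $S\subseteq I$. Moreover, there is a group $G$ of monomials whose least element above $1$ is $x$, and a subfield $K$ of series supported in $G$, such that $S\subseteq K$ and $\log S\subseteq K+K\log x$.

*Proof.* Put $G_0=x^{\mathbb Z}$. Given $G_n$, let $K_n$ be the field of elements of $\mathbb T$ supported in $G_n$, and let $K_n^\uparrow$ be its set of purely infinite elements. Put
$$J_n=K_n^\uparrow+K_n^\uparrow\log x,\qquad G_{n+1}=x^{\mathbb Z}\exp(J_n).$$
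The groups $G_n$ increase. By induction, $x$ is the least element of $G_n$ above $1$. Indeed, a nonzero $p\in J_n$ satisfies $p\succeq x$, so $x^k\exp p$ is either below $1$ or above $x$. Put $G=\bigcup G_n$ and $K=\bigcup K_n$. Splitting off purely infinite parts shows that $\exp K_n\subseteq K_{n+1}$.

Write a positive $f\in K_n$ as $r\mathfrak m(1+\epsilon)$, with $r$ real, $\mathfrak m\in G_n$ and $\epsilon\prec1$. Then $\log f=\log\mathfrak m+u$, where
$$\log\mathfrak m\in\mathbb Z\log x+J_n,\qquad u=\log r+\log(1+\epsilon)\in K_n.$$
So $\log f\in K+K\log x$.

It remains to show that the positive elements of $I\cap K$ are closed under powers. Let $f,g\in I\cap K_n$ be positive, with $f$ written as above and $g=p+k$. We may assume that $f\ge2$ and $p\ne0$. Since $p\log\mathfrak m\in J_n$,
$$f^g=f^k\exp(p\log\mathfrak m)\exp(pu)\in K_{n+1}.$$
Let $\delta$ be the infinitesimal part of $pu$. Then $f^g=r'\mathfrak n(1+\epsilon)^k\exp\delta$ for a real $r'$ and a monomial $\mathfrak n$.

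Every monomial of $\epsilon$ is at least $\mathfrak m^{-1}$. Hence each monomial of $u$, of $\delta$, and of $(1+\epsilon)^k\exp\delta$ is at least $\mathfrak m^{-j}$ for some $j\in\mathbb N$. But $\mathfrak n\asymp f^g\succ f^j\asymp\mathfrak m^j$ for every $j$. Thus $f^g$ is purely infinite. ∎

In particular, **distinct elements of $S$ differ by at least $1$**, and the finite elements of $S$ are integers.

### 2.2 The initial segments

**Lemma 2.2.** Let $f\in S$.

(a) If $f\ge2$, there are $\beta\in\{2,x\}$ and $g\in S$ with $\beta^g\le f$ and $\log f\asymp g\log\beta$.

(b) If $\log f\preceq x$, then $f$ is a finite sum of functions $n^xx^k$, with integers $n\ge1$ and $k\ge0$.

*Proof.* Both parts are proved by induction on a term for $f$.

(a) The cases $f=2$ and $f=x$ are clear. If $f=u+v$ or $f=uv$, with $u\ge v$ and $u\ge2$, then $u\le f\le u^2$, and the pair for $u$ works. If $f=u^v$ and $(\beta,g)$ works for $u$, then $(\beta,gv)$ works for $f$.

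(b) The stated form is preserved by sums and products. So we need only consider $f=u^v$ with $u\ge2$ and $v$ infinite. By induction $v$ has the stated form, so $v\ge x$. Now $v\log u\preceq x$ forces $u\in\mathbb N$ and $v=ax+b$ with $a,b\in\mathbb N$. Thus $f=u^b(u^a)^x$. ∎

For $H\ni1$, define the convex subring
$$\operatorname{Exp}H=\{y:|y|\le\exp h\text{ for some }h\in H\}.$$
For $m,i\ge0$, put
$$w_{2m}=x^m,\qquad w_{2m+1}=x^m\log x,\qquad R_i=\operatorname{Exp}O(w_i).$$
Thus $R_0=O(1)$, and $R_1$ is the ring of polynomially bounded elements.

When $S\not\subseteq H$, put $q(H)=\min(S\setminus H)$. Then $\|q(H)\|=\operatorname{otp}(S\cap H)$.

**Lemma 2.3.** For $m,j\ge1$,
$$q(R_{2m-1})=2^{x^m},\qquad q(R_{2m})=x^{x^m},\qquad q(j^xR_1)=(j+1)^x.$$
If $1\in H$, $H\log x\subseteq H$ and $q(H)$ exists, then $q(\operatorname{Exp}H)=2^{q(H)}$.

*Proof.* Lemma 2.2(b) gives $q(j^xR_1)$.

By Lemma 2.2(a), $q(\operatorname{Exp}H)$ is the least $\beta^g$ with $\beta\in\{2,x\}$, $g\in S$ and $g\log\beta\notin H$. If $H\log x\subseteq H$, the last condition says $g\notin H$. This gives the final assertion.

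If $H=O(x^{m-1}\log x)$, then by Lemma 2.2(b) the least admissible $g$ is $x^m$ for both bases. If $H=O(x^m)$, it is $x^{m+1}$ for $\beta=2$ and $x^m$ for $\beta=x$. This gives the first two values. ∎

### 2.3 Order types

We use three classical results.

* **Higman's lemma** [H]. The finite sequences over a well-quasi-order are well-quasi-ordered by embedding. Recall also that finite products and finite disjoint unions of well-quasi-orders are well-quasi-orders. Every subset of a well-quasi-order has a finite *basis*: a finite subset such that each element lies above one of its members.
* **Kruskal's theorem** [Kr]. Every infinite sequence of terms over a finite signature contains $t_i\hookrightarrow t_j$ with $i<j$. For our signature, $\hookrightarrow$ is generated by three rules. Each of $1,x$ embeds in itself. If $s\hookrightarrow t_1$ or $s\hookrightarrow t_2$, then $s\hookrightarrow t_1\circ t_2$. If $s_1\hookrightarrow t_1$ and $s_2\hookrightarrow t_2$, then $s_1\circ s_2\hookrightarrow t_1\circ t_2$.
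* **Carruth's bounds** [C]; see [BM, Fact 4.1]. In a linear order, the type of a finite union of well-ordered sets is at most the natural sum of their types. The type of a weakly increasing image of a finite product of well-orders is at most the natural product of their types.

The ordinals below $\omega^\nu$ are closed under natural sum. Those below $\omega^{\omega^\nu}$ are also closed under natural product.

For well-ordered $X\subseteq\mathbb T$ and $C\subseteq D$, define
$$X[D:C]=\sup_{a\in\mathbb T}\operatorname{otp}\big((X\cap(a+D))/C\big).$$
For a set $A$ of positive elements and $c>C$, put
$$A(C,c)=\{y\in A:C<y\prec c\}.$$
Call the pair $(C,c)$ *$A$-free* if this set is empty. Note that $A(C,Nc)=A(C,c)$ for every integer $N\ge1$.

**Lemma 2.4.** Let $X\subseteq\mathbb T$ be well ordered.

(a) If $C\subseteq H\subseteq D$, then $X[D:C]\le X[H:C]\cdot X[D:H]$.

(b) $X[D:C]$ is the supremum of $\operatorname{otp}((X\cap[a,a+c])/C)$ over $a\in\mathbb T$ and $0\le c\in D$. In particular, if $D$ is the union of a chain of convex subgroups $D_i\supseteq C$, then $X[D:C]=\sup_iX[D_i:C]$.

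(c) Let $A$ be a well-ordered set of positive elements, let $c>C$, and put $\eta=\operatorname{otp}(A(C,c)/{\asymp})$. Let $\theta\ge\omega$. Suppose that
$$\operatorname{otp}((X\cap[a,a+c'])/C')<\theta$$
for all $a$ and all $A$-free pairs $(C',c')$ with $C\subseteq C'$ and $c'\preceq c$. Then, for all $a$,
$$\operatorname{otp}((X\cap[a,a+c])/C)<\theta^{\eta+1}.$$

*Proof.* (a) Split a coset of $D$ into cosets of $H$ and take the ordered sum.

(b) Each such interval lies in a coset of $D$. Conversely, let $a$ be the least element of $X$ in a given coset. Then $(X\cap(a+D))/C$ is the union of its initial segments $(X\cap[a,a+c])/C$.

(c) Choose increasing representatives $y_\xi$, $\xi<\eta$, of the classes in $A(C,c)$. For $\xi\le\eta$, put $C_\xi=C\cup\bigcup_{\zeta<\xi}O(y_\zeta)$.

Each pair $(C_\xi,Ny_\xi)$ is $A$-free, so $X[C_{\xi+1}:C_\xi]\le\theta$ by (b). Transfinite induction, using (a) at successors and (b) at limits, gives $X[C_\eta:C]\le\theta^\eta$.

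Finally, $(C_\eta,c)$ is $A$-free, so $(X\cap[a,a+c])/C_\eta$ has some type $\theta'<\theta$. The required type is at most $\theta^\eta\theta'<\theta^{\eta+1}$. ∎

## 3. Differences of Skolem functions

Define
$$P=\Big\{\prod_{i=1}^nf_i^{\,g_i-1}:n\ge0,\ f_i,g_i\in S\Big\},\qquad \Lambda=\log P,\qquad L=\log S.$$
The set $P$ contains $S$ and is closed under products. Each factor $f^{g-1}$ is at least $1$ and is weakly increasing in $f$ and $g$. So $P$ and $\Lambda$ are well ordered, by Higman's lemma.

**Proposition 3.1.** Every infinite subset of $S$ contains elements $f<f'$ such that $f'-f\sim rp$ for some $p\in P$ and some real $r\ge1$.

*Proof.* For $f,f'\in S$, write $f\trianglelefteq f'$ if $f=f'$, or if $f'-f\sim rp$ for such $p$ and $r$. We check four properties.

*(i) The relation is transitive.* If $p\succeq p'$, then $rp+r'p'\sim r''p$ for some real $r''\ge r$.

*(ii) If $f'\ge2f$, then $f\trianglelefteq f'$.* If $f'\succ f$, then $f'-f\sim f'$. Otherwise $f'-f\sim rf$ with $r\ge1$.

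*(iii) We have $f\trianglelefteq f+g$ and $f\trianglelefteq fg$. If $f\ge2$, then also $f\trianglelefteq f^g$ and $g\trianglelefteq f^g$.* The first holds because $g\in P$. The others are equalities or follow from (ii). Here we use that $g=1$ or $g\ge2$, and that $2^g\ge2g$ in both cases.

*(iv) If $f\trianglelefteq f'$, then*
$$f+g\trianglelefteq f'+g,\qquad fg\trianglelefteq f'g,\qquad g^f\trianglelefteq g^{f'},\qquad f^g\trianglelefteq (f')^g.$$
We may assume $f'-f\sim rp$. The first two relations are immediate. The third is trivial if $g=1$. If $g\ge2$, discreteness gives $f'\ge f+1$, so $g^{f'}\ge2g^f$ and (ii) applies.

The fourth relation follows from (ii) if $(f')^g\succ f^g$. Otherwise $(f'/f)^g$ is finite, and hence so is $(f'/f)^{g-1}$. Bernoulli's inequality $y^g\ge1+g(y-1)$, applied to $y=f'/f$ and to $y=f/f'$, gives
$$gf^{g-1}(f'-f)\ \le\ (f')^g-f^g\ \le\ g(f')^{g-1}(f'-f).$$
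Therefore $(f')^g-f^g\sim r'\,gf^{g-1}p$ for a real $r'\ge r$. Since $gf^{g-1}p\in P$, this proves (iv).

Every element of $S$ is the value of a term in which all bases of powers have value at least $2$. For such terms, (i), (iii) and (iv) show by induction that $s\hookrightarrow t$ implies $\operatorname{value}(s)\trianglelefteq\operatorname{value}(t)$. Now apply Kruskal's theorem. ∎

**Corollary 3.2.** Let $d>0$ and $c>C$, and put $\eta=\operatorname{otp}((dP)(C,c)/{\asymp})$. Then, for every $a$,
$$\operatorname{otp}\big((dS\cap[a,a+c])/C\big)<\omega^{\eta+1}.$$

*Proof.* By rescaling, assume $d=1$. By Lemma 2.4(c), it suffices to show that $S\cap[a,a+c]$ is finite modulo $C$ whenever $(C,c)$ is $P$-free.

Suppose it contains an infinite set $X$ of pairwise incongruent elements. Proposition 3.1 shows that $P\not\subseteq C$. Let $p_0=\min(P\setminus C)$. By freeness, $p_0\succeq c$. So some infinite subset of $X$ lies in an interval of length $p_0/2$.

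Proposition 3.1 gives $f<f'$ in this subset with $f'-f\sim rp$, where $p\in P$ and $r\ge1$. Since $f'-f\notin C$, we have $p\ge p_0$. Hence $f'-f>p_0/2$, a contradiction. ∎

The special case $C=o(c)$ is a form of the discreteness theorem of Berarducci and Mamino [BM].

For $C\subseteq D$, put
$$\alpha(D:C)=\operatorname{otp}((L\cap D)/C).$$

**Corollary 3.3.** If $1\in H$, then
$$\omega^{\alpha(H:O(1))}\ \le\ \operatorname{otp}(S\cap\operatorname{Exp}H)\ \le\ \omega^{\Lambda[H:O(1)]}.$$

*Proof.* Choose increasing representatives $s_\xi$, $\xi<\alpha(H:O(1))$, of the archimedean classes of $S\cap\operatorname{Exp}H$. The nonempty finite sums $\sum n_\xi s_\xi$, with $n_\xi\in\mathbb N$, lie in $S\cap\operatorname{Exp}H$. They are ordered like the Cantor normal forms $\sum\omega^\xi n_\xi$. This gives the lower bound.

For $c\in S\cap\operatorname{Exp}H$, apply Corollary 3.2 with $C=\{0\}$. It gives $\operatorname{otp}(S\cap[0,c])<\omega^{\eta+1}$, where $\eta$ is the type of the classes of $P$ below the class of $c$. Since $c\in P$, we have $\eta+1\le\Lambda[H:O(1)]$. Take the supremum over $c$. ∎

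## 4. Logarithms

Put $Y=S\cup S\log x$, a well-ordered set. Between consecutive scales of $Y$, an interval of $\Lambda$ is controlled by finitely many intervals of $S$.

**Proposition 4.1.** Let $(C,c)$ be $Y$-free. Let $\mu$ be a power of $\omega$, possibly $1$, such that
$$\operatorname{otp}((dP)(C,c)/{\asymp})<\mu\qquad\text{for all }d>0.$$
Then $\operatorname{otp}((\Lambda\cap[a,a+c])/C)<\omega^\mu$ for every $a$. Consequently $\Lambda[O(c):C]\le\omega^\mu$.

*Proof.* The last assertion follows from the first, applied to each $Nc$, and Lemma 2.4(b).

Put $\varphi(g,h,f)=(g-1)h\log f$. This is weakly increasing on $S^3$. Call $(g,h,f)\in S^3$ an *atom* if $g,f\ge2$ and one of the following holds:

* type I: $(g-1)h\notin C$;
* type II: $(g-1)h\in C$, $f=x$, and $\varphi(g,h,x)\notin C$.

The *value* of an atom $\tau$ is $\varphi(\tau)$. Since $(g-1)h\asymp gh\in S$, freeness gives
$$\varphi(g,h,f)\succeq c\ \text{ for every atom},\qquad (g-1)h\succeq c\ \text{ for atoms of type I}.\tag{1}$$

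**Step 1. Every element of $\Lambda$ is congruent modulo $C$ to a finite, possibly empty, sum of values of atoms.**

It suffices to treat $\varphi(g,h,f)$ with $g\ge2$. We use induction on a term for $f$, for all $g$ and $h$ at once. If $f=1$, the value is $0$. If $f\ge2$ and $(g-1)h\notin C$, we have an atom of type I. So assume $(g-1)h\in C$.

* If $f=x$, then the value lies in $C$ or we have an atom of type II.
* If $f=u+v$ with $u\ge v$, then $0\le\log f-\log u\le\log2$. So $\varphi(g,h,f)\equiv\varphi(g,h,u)$ modulo $C$.
* If $f=uv$, then $\varphi(g,h,f)=\varphi(g,h,u)+\varphi(g,h,v)$.
* If $f=u^v$, then $\varphi(g,h,f)=\varphi(g,hv,u)$.

**Step 2. Reduction to one atom.**

Order atoms of the same type coordinatewise, and make atoms of different types incomparable. This is a well-quasi-order, so there are finitely many minimal atoms. By (1), there is an integer $N$ such that every atom has value at least $c/N$.

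Let $\Sigma$ be the set of finite sequences of atoms whose total value lies in $[a-c,a+2c]$. By Step 1, these totals cover $\Lambda\cap[a,a+c]$ modulo $C$. By Higman's lemma, $\Sigma$ has a finite basis.

Suppose that a basis element $(\tau_1,\dots,\tau_n)$ embeds in $\sigma\in\Sigma$. Then $\sigma$ consists of atoms $\tau_i'\ge\tau_i$ and some further atoms. The increments $\varphi(\tau_i')-\varphi(\tau_i)$ and the values of the further atoms are nonnegative, and their sum is at most $3c$. So there are at most $3N$ further atoms. Each has value at most $3c$ and lies above a minimal atom.

It follows that $\Lambda\cap[a,a+c]$ is contained, modulo $C$, in a finite union of finite sums of sets of the form
$$V(\tau)=\{\varphi(\tau'):\tau'\ge\tau,\ \varphi(\tau')\le\varphi(\tau)+3c\}.$$
The ordinals below $\omega^\mu$ are closed under natural sum and product. By Carruth's bounds, it therefore suffices to prove $\operatorname{otp}(V(\tau)/C)<\omega^\mu$ for every atom $\tau$.

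**Step 3. One atom.**

Let $\tau=(g_0,h_0,f_0)$, and put
$$d_1=h_0\log f_0,\qquad d_2=(g_0-1)\log f_0,\qquad d_3=(g_0-1)h_0/f_0.$$
By monotonicity, $V(\tau)\subseteq\varphi(X_1\times X_2\times X_3)$, where
$$X_1=\{g\in S:0\le d_1(g-g_0)\le3c\},\qquad X_2=\{h\in S:0\le d_2(h-h_0)\le3c\},$$
and
$$X_3=\begin{cases}\{f\in S:0\le(g_0-1)h_0\log(f/f_0)\le3c\}&\text{in type I},\\ \{x\}&\text{in type II}.\end{cases}$$

By (1), we have $g-1\asymp g_0-1$ on $X_1$ and $h\asymp h_0$ on $X_2$. Also by (1), there is an integer $M$ with $0\le\log(f/f_0)\le M$ on $X_3$. Hence $\log f\asymp\log f_0$ on $X_3$. Since $e^t-1\le e^Mt$ for $0\le t\le M$, we also get $0\le d_3(f-f_0)\le3e^Mc$ on $X_3$.

Thus each $d_iX_i$ is a subset of $d_iS$ that lies in an interval whose length is an integer multiple of $c$. Corollary 3.2 and the hypothesis on $\mu$ give
$$\operatorname{otp}((d_iX_i)/C)<\omega^\mu\qquad(i=1,2,3).$$

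On $X_3$ we have $|\log f-\log f'|\le|f-f'|/f_0$. Changing one coordinate at a time, we obtain on $X_1\times X_2\times X_3$ the estimate
$$\varphi(g,h,f)-\varphi(g',h',f')\ \preceq\ d_1|g-g'|+d_2|h-h'|+d_3|f-f'|.$$
So $\varphi$ induces a well-defined, weakly increasing map
$$(d_1X_1)/C\times(d_2X_2)/C\times(d_3X_3)/C\longrightarrow\mathbb T/C.$$
Its image contains $V(\tau)/C$. By Carruth's bound, the image has type less than $\omega^\mu$. ∎

To verify the hypothesis on $\mu$, we take logarithms. If $0<c_0\in C$, then $(dP)(C,c)\subseteq dP\cap[c_0,c]$. Hence
$$\operatorname{otp}((dP)(C,c)/{\asymp})\le\operatorname{otp}((\Lambda\cap J)/O(1))\quad\text{for an interval }J\text{ of length }\log(c/c_0).\tag{2}$$

The next corollary starts the induction.

**Corollary 4.2.**

(a) For $c>0$ and $N\in\mathbb N$, we have $\Lambda[O(cx^N):O(c)]\le\omega^{2N}$.

(b) Let $i\ge1$, and let $J$ be an interval whose length lies in $O(w_i)$. Then $\Lambda\cap J$ is finite modulo $O(w_{i-1})$, and $\operatorname{otp}((\Lambda\cap J)/O(1))<\omega^i$.

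*Proof.* For any $u>0$, Proposition 4.1 applies to the pair $(o(u),u)$ with $\mu=1$. So $\Lambda\cap[a,a+u]$ is finite modulo $o(u)$, and $\Lambda[O(u):o(u)]\le\omega$.

By Lemma 2.1, $\Lambda\subseteq K+K\log x$. Hence every nonzero difference of elements of $\Lambda$ has its leading monomial in $\Gamma=G\cup G\log x$.

(a) Distinct elements of $G$ differ by a factor of at least $x$. So at most $2N$ monomials $\mathfrak m\in\Gamma$ satisfy $c\prec\mathfrak m\preceq cx^N$. Insert the groups $o(\mathfrak m)\subset O(\mathfrak m)$, for these $\mathfrak m$, between $O(c)$ and $O(cx^N)$, and apply Lemma 2.4(a). Each inserted step contributes a factor at most $\omega$. Every other step contributes $1$.

(b) The elements of $\Gamma\cap[1,w_i]$ are $w_0,\dots,w_i$. So for $1\le t\le i$, congruence modulo $o(w_t)$ and congruence modulo $O(w_{t-1})$ agree on $\Lambda$. This gives the finiteness assertion. It also gives $\Lambda[O(w_{i-1}):O(1)]\le\omega^{i-1}$, and the second assertion follows. ∎

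## 5. Going up one exponential

Say that a convex subgroup $H\ni1$ has *exact type* $\kappa$ if

* **(U)** $\Lambda[O(W):O(1)]<\kappa$ for every $W\in H$ with $W\ge1$, and
* **(L)** $\alpha(H:O(1))\ge\kappa$.

In that case, Lemma 2.4(b) and Corollary 3.3 give
$$\operatorname{otp}(S\cap\operatorname{Exp}H)=\omega^\kappa.\tag{3}$$

**Proposition 5.1.** Suppose that $x\in H$ and that $H$ has exact type $\kappa=\omega^{\omega^\nu}$, where $\nu\ge1$. Then $\operatorname{Exp}H$ has exact type $\omega^\kappa$.

*Proof.* (U) Let $W\in\operatorname{Exp}H$. We may assume $W\ge x$. Then
$$\lambda=\Lambda[O(\log W):O(1)]<\kappa.$$
Since $\omega^\nu$ is a limit ordinal, there is a power $\mu$ of $\omega$ with $\lambda<\mu<\kappa$. Taking logarithms shows that
$$\operatorname{otp}((dP\cap[1,W])/{\asymp})\le\lambda\qquad\text{for every }d>0.$$

This has two consequences. First, Proposition 4.1 applies with this $\mu$ to every $Y$-free pair $(C',c')$ with $1\in C'$ and $c'\preceq W$. Second, since $Y\subseteq P\cup P\log x$, the ordinal $\eta=\operatorname{otp}(Y(O(1),W)/{\asymp})$ is at most the natural sum of $\lambda$ with itself. So $\eta<\mu$.

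Apply Lemma 2.4(c) with $A=Y$ and $\theta=\omega^\mu$. For all $a$ and all integers $N\ge1$, it gives
$$\operatorname{otp}((\Lambda\cap[a,a+NW])/O(1))<(\omega^\mu)^{\eta+1}\le\omega^{\mu\cdot\mu}.$$
Hence $\Lambda[O(W):O(1)]\le\omega^{\mu\cdot\mu}<\omega^\kappa$.

(L) The map $f\mapsto\log2^{xf}=xf\log2$ sends $S\cap\operatorname{Exp}H$ into $L\cap\operatorname{Exp}H$. By discreteness it is strictly increasing modulo $O(1)$. Now use (3). ∎

**Proof of Theorem (A).** By Lemma 2.2(b), $S\cap R_1=\mathbb N[x]\setminus\{0\}$, which has type $\omega^\omega$. This is the case $n=1$.

The ring $R_1$ has exact type $\omega^\omega=\omega_2$. Indeed, (U) is Corollary 4.2(a), and (L) follows by applying $f\mapsto xf\log2$ to polynomials.

By Proposition 5.1, the iterate $\operatorname{Exp}^kR_1$ has exact type $\omega_{k+2}$ for every $k\ge0$. By Lemma 2.3, $q(\operatorname{Exp}^{k+1}R_1)=E_{k+2}(x)$. So (3) gives $\|E_{k+2}(x)\|=\omega_{k+3}$. ∎

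## 6. The finer values

### 6.1 Upper bounds

**Lemma 6.1.** Let $i\ge0$, $c\ge1$ and $1\le W\in R_i$. Then $\Lambda[O(cW):O(c)]<\omega^{\omega^{i+1}}$.

*Proof.* For $i=0$ the two groups coincide. Let $i\ge1$, and put $R=R_{i-1}$. Induction and Lemma 2.4(b) give
$$\Lambda[uR:O(u)]\le\omega^{\omega^i}\qquad\text{for all }u\ge1.\tag{4}$$

Put $c_0=c$. If $cW\in c_tR$, stop. Otherwise let $c_{t+1}$ be the least element of $(Y\cup\{cW\})\setminus c_tR$.

The elements $\log c_t$ are pairwise incongruent modulo $O(w_{i-1})$. They lie in an interval of length $\log W\in O(w_i)$. All but at most two of them belong to $\Lambda\cup(\Lambda+\log\log x)$. By Corollary 4.2(b), the process therefore stops, say at $c_n$.

For $t<n$, the pair $(c_tR,c_{t+1})$ is $Y$-free, and $\log(c_{t+1}/c_t)\in O(w_i)$. By (2) and Corollary 4.2(b), Proposition 4.1 applies with $\mu=\omega^i$. Thus
$$\Lambda[O(c_{t+1}):c_tR]\le\omega^{\omega^i}.\tag{5}$$

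Apply Lemma 2.4(a) to the chain
$$O(c_0)\subseteq c_0R\subseteq O(c_1)\subseteq\dots\subseteq O(c_n)\subseteq c_nR,$$
whose last member contains $O(cW)$. By (4) and (5),
$$\Lambda[O(cW):O(c)]\le\big(\omega^{\omega^i}\big)^{2n+1}<\omega^{\omega^{i+1}}.\qquad∎$$

### 6.2 Lower bounds

The set $L$ contains $0$ and is closed under addition. So for $\lambda\in L$, the set $L\cap(\lambda+H)$ contains $\lambda+(L\cap H)$. Also, $sL\subseteq L$ for $s\in S$. Hence, for $C\subseteq H\subseteq D$ and $s\in S$,
$$\alpha(D:C)\ge\alpha(H:C)\cdot\alpha(D:H),\qquad \alpha(sD:sC)\ge\alpha(D:C).\tag{6}$$

For $t\ge1$, the set $L$ contains a positive real multiple of $w_t$, so $\alpha(O(w_t):O(w_{t-1}))\ge\omega$. By (6), $\alpha(O(w_i):O(1))\ge\omega^i$. Corollaries 3.3 and 4.2(b) now give
$$\operatorname{otp}(S\cap R_i)=\omega^{\omega^i}\qquad(i\ge1).\tag{7}$$
This recovers Dahn's theorem.

The next lemma uses a large exponent to turn small differences between bases into different growth rates.

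**Lemma 6.2.** Let $m\ge1$, $b=x^m$ and $R=R_{2m-1}$. For every integer $j\ge2$,
$$\alpha\big(O(bj^b):(j-1)^bR\big)\ge\omega^{\omega^{2m}}.$$

*Proof.* Fix an integer $t\ge1$ and an integer $M>jt$. Consider the Skolem functions
$$f=M^b+\sum_{s=1}^t(M-s)^b\,u_s,\qquad u_1,\dots,u_t\in S\cap R.$$
For every real $\rho>1$ we have $\rho^b>R$. Together with discreteness, this shows that these functions are ordered lexicographically by $(u_1,\dots,u_t)$. By (7), they form a set of type $\omega^{\omega^{2m-1}\cdot t}$.

If $f<f'$ are two of them, then $f\sim f'\sim M^b$ and $f'-f\succeq(M-t)^b$. Therefore
$$j^b\log f'-j^b\log f\ \succeq\ \Big(\frac{j(M-t)}M\Big)^b.$$
The right side exceeds $(j-1)^bR$, because $j(M-t)/M>j-1$.

So the elements $j^b\log f$, which lie in $L\cap O(bj^b)$, are pairwise incongruent modulo $(j-1)^bR$. Take the supremum over $t$. ∎

**Proposition 6.3.** For $i\ge2$, the ring $R_i$ has exact type $\omega^{\omega^{i+1}}$.

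*Proof.* Lemma 6.1 gives (U).

For (L), first let $i=2m$, and take $b$ and $R$ as in Lemma 6.2. For all $j\ge2$,
$$(j-1)^bR\subseteq O(bj^b)\subseteq j^bR\subseteq R_{2m}.$$
By Lemma 6.2 and (6), $\alpha(R_{2m}:O(1))\ge(\omega^{\omega^{2m}})^n$ for every $n$. Hence $\alpha(R_{2m}:O(1))\ge\omega^{\omega^{2m+1}}$.

Now let $i=2m+1$ with $m\ge1$, and put $Q=x^{x^m}\in S$. For all $s\ge0$,
$$O(Q^s)\subseteq Q^sR_{2m}\subseteq O(Q^{s+1})\subseteq R_{2m+1}.$$
By (6) and the even case, $\alpha(Q^sR_{2m}:O(Q^s))\ge\omega^{\omega^{2m+1}}$. Multiplying these bounds as before gives $\alpha(R_{2m+1}:O(1))\ge\omega^{\omega^{2m+2}}$. ∎

### 6.3 Completion of the proof

**Proof of Theorem (B) and (C).** By Propositions 6.3 and 5.1 and equation (3),
$$\operatorname{otp}(S\cap\operatorname{Exp}^kR_i)=\omega_{k+2}(i+1)\qquad(k\ge1,\ i\ge2).$$
By Lemma 2.3,
$$q(\operatorname{Exp}^kR_{2m-1})=E_{k+1}(x^m),\qquad q(\operatorname{Exp}^kR_{2m})=E_k(x^{x^m}).$$
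For (B), take $i=2m-1$ and $k=n-1$. For (C), take $i=2m$ and $k=n$. ∎

**Proof of Theorem (D).** Put $H_j=j^xR_1$ for $j\ge1$. By Lemma 2.3, $q(\operatorname{Exp}H_{n-1})=2^{n^x}$. Since $H_1=R_1$ has exact type $\omega^\omega$,
$$\Lambda[H_1:O(1)]\le\omega^\omega\le\alpha(H_1:O(1)).$$

Let $j\ge2$. We have $q(H_{j-1})=j^x$ and $H_{j-1}\log x\subseteq H_{j-1}$, so the pair $(H_{j-1},j^x)$ is $Y$-free. By (2) with $c_0=(j-1)^x$ and Corollary 4.2(b), Proposition 4.1 applies with $\mu=\omega^2$. This gives the first of the following bounds, and Corollary 4.2(a) gives the second:
$$\Lambda[O(j^x):H_{j-1}]\le\omega^{\omega^2},\qquad \Lambda[H_j:O(j^x)]\le\omega^\omega.$$

In the other direction, Lemma 6.2 with $m=1$, and (6) with $s=xj^x$, give
$$\alpha(O(xj^x):H_{j-1})\ge\omega^{\omega^2},\qquad \alpha(H_j:O(xj^x))\ge\alpha(R_1:O(1))\ge\omega^\omega.$$

By Lemma 2.4(a) and (6),
$$\Lambda[H_j:H_{j-1}]\le\omega^{\omega^2+\omega}\le\alpha(H_j:H_{j-1}).$$
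Multiplying along the chain $O(1)\subseteq H_1\subseteq\dots\subseteq H_{n-1}$, we obtain
$$\Lambda[H_{n-1}:O(1)]\le\kappa\le\alpha(H_{n-1}:O(1)),$$
where
$$\kappa=\omega^\omega\cdot\big(\omega^{\omega^2+\omega}\big)^{n-2}=\omega^{\omega^2\cdot(n-2)+\omega}.$$
Corollary 3.3 gives $\|2^{n^x}\|=\omega^\kappa$. ∎
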